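\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LR}[1]{{\langle {#1} \rangle }}
\newcommand{\e}{\varepsilon}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof for the Zakharov-Kuznetsov equation]
{A short proof of well-posedness\\
for the Zakharov-Kuznetsov equation\\
in $H^s(\R^2)$, $s>-1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

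\begin{document}

\begin{abstract}
We give a short proof of Kinoshita's theorem that the $2$D Zakharov-Kuznetsov equation is locally
well-posed in $H^s(\R^2)$ for all $s>-1/4$, and hence globally well-posed in $L^2(\R^2)$.
The bilinear estimate is deduced from the classical, linear Loomis-Whitney inequality and one
algebraic identity, which shows that the Jacobians of the resonance function and the transversality
determinant control the symbol of the nonlinearity. The proof needs no nonlinear Loomis-Whitney
inequality, no Strichartz estimate and no Whitney decomposition.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the initial value problem
\begin{equation}\label{ZK}
\begin{cases}
\partial_t u + \partial_{x_1} \Delta u = \partial_{x_1} (u^2), \quad (t,x_1,x_2) \in [-T,T] \times \R^2, \\
u(0, \cdot) = u_0 \in H^s(\R^2),
\end{cases}
\end{equation}
for real valued $u$. It is the planar version of the model of Zakharov and Kuznetsov \cite{ZK74}
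for ion-sound waves in a magnetized plasma. Regular solutions conserve the $L^2$ norm.

Well-posedness of \eqref{ZK} was proved in $H^1$ by Faminskii \cite{Fa95}, for $s>3/4$ by Linares
and Pastor \cite{LP09}, and for $s>1/2$ by Gr\"unrock and Herr \cite{GH14} and by Molinet and Pilod
\cite{MP15}. Kinoshita \cite{Ki21} reached $s>-1/4$, and showed in addition that the flow is not
$C^2$ when $s<-1/4$. His proof combines the nonlinear Loomis-Whitney inequality of
\cite{BCW05,BHT10}, applied earlier to the Zakharov system in \cite{BHHT09}, with several Whitney
decompositions, each fitted to one part of the resonant set. The method was carried over to higher
dimensions by Herr and Kinoshita \cite{HK23} and to the torus by Kinoshita and Schippa \cite{KS21}.
Global versions of the nonlinear Loomis-Whitney inequality can be found in \cite{KoSt15,KS21,Du21}.
We know of no proof of the result in $\R^2$ other than the original one.

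Our aim is to prove Kinoshita's well-posedness theorem, in its full range, by a short and elementary
argument. As in \cite{GH14,Ki21}, we set $v(t,x,y)=u(t,x_1,x_2)$ with
$x=4^{-1/3}(x_1+\sqrt3x_2)$ and $y=4^{-1/3}(x_1-\sqrt3x_2)$. This substitution preserves $H^s$ and
turns \eqref{ZK} into
\begin{equation}\label{ZK'}
\begin{cases}
\partial_t v + (\partial_x^3 + \partial_y^3) v = 4^{-\frac13}(\partial_x+ \partial_y) (v^2), \\
v(0, \cdot) = v_0 \in H^s(\R^2).
\end{cases}
\end{equation}
The spaces $X^{s,b}_T$ in the following statement are recalled in Section \ref{sec2}.

\begin{thm}[Kinoshita]\label{mth}
For every $s>-1/4$ there is $b>1/2$ with the following property. Given $R>0$, there is $T>0$ such
that for $\|v_0\|_{H^s}\le R$ the problem \eqref{ZK'} has a unique solution
$v\in X^{s,b}_T\subset C([-T,T];H^s(\R^2))$. The map $v_0\mapsto v$ is Lipschitz continuous from
this ball to $X^{s,b}_T$.
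\end{thm}

\begin{cor}[Kinoshita]\label{cor}
For real valued data in $L^2(\R^2)$, the time $T$ can be taken arbitrarily large.
\end{cor}

Let us describe the proof. An interaction of three frequencies $\zeta_j=(\xi_j,\eta_j)$ with sum
zero is governed by two polynomials: the resonance function $\Phi$, and the determinant $D$ which
measures the transversality of the three waves. From \cite{Ki21} we take the plan of using a
Loomis-Whitney inequality where $D$ is large and the Cauchy-Schwarz inequality where $D$ is small,
and the observation that the vanishing of the symbol $\xi+\eta$ has to be exploited.
Two things make the proof short.

The first is the choice of the frequency to be frozen. For fixed $\zeta_j$, the area of the set on
which $\Phi$ and $D$ lie in given intervals is controlled by the Jacobian $J_j$ of $(\Phi,D)$.
Each $J_j$ has a complicated zero set, but with $\bxi=(\xi_1,\xi_2,\xi_3)$ and
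$\bet=(\eta_1,\eta_2,\eta_3)$ we show that
\begin{equation}\label{jac}
|J_1|+|J_2|+|J_3|\gtrsim |\bxi|\,|\bet|\,(|\bxi|^2+|\bet|^2)\,|\bxi+\bet|.
\end{equation}
The last factor dominates the symbol of the nonlinearity. Because of this one inequality, parallel
and non-parallel interactions need not be distinguished, and there are no exceptional directions.

The second is that the linear Loomis-Whitney inequality \cite{LW49} suffices. We work with a single
grid of rectangles on which $\Phi$ is affine up to a bounded error. Linearizing on such a scale is
familiar from the induction on scales in \cite{BHT10,BB10}. Here no induction is needed: summing
over the rectangles by Cauchy-Schwarz already gives the exponent $1/4$.

Section \ref{sec2} contains the notation and the elementary tools. The bilinear estimate is proved
in Section \ref{sec3}, and Section \ref{sec4} deduces Theorem \ref{mth} and Corollary \ref{cor}
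from it.

\section{Preliminaries}\label{sec2}
We write $a\lesssim a'$ if $a\le Ca'$ with $C$ depending only on the fixed exponents, and $a\sim a'$
if also $a'\lesssim a$. Dyadic numbers are $1,2,4,\dots$. The characteristic function of a set $E$
is $\chi_E$, and $\LR{\cdot}=(1+|\cdot|^2)^{1/2}$. For $\zeta=(\xi,\eta)$ let
$\varphi(\zeta)=\xi^3+\eta^3$. Bourgain's space $X^{s,b}$ \cite{Bo93} has the norm
\[
\|u\|_{X^{s,b}}=\|\LR{\zeta}^s\LR{\tau-\varphi(\zeta)}^b\,\widehat u(\tau,\zeta)\|_{L^2(\R\times\R^2)},
\]
and $X^{s,b}_T$ is the space of restrictions to $|t|\le T$, with the quotient norm.

Let
\[
\Gamma=\{(\zeta_1,\zeta_2,\zeta_3)\in(\R^2)^3 \mid \zeta_1+\zeta_2+\zeta_3=0\},
\]
with the measure $d\zeta_1d\zeta_2=d\zeta_2d\zeta_3=d\zeta_3d\zeta_1$. The plane in $\Gamma$ on
which $\zeta_j$ has a given value is denoted by $\Gamma(\zeta_j)$ and carries the measure
$d\zeta_k$, for either $k\ne j$. On $\Gamma$ we define
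\[
\Phi=\sum_{j=1}^3\varphi(\zeta_j)=3(\xi_1\xi_2\xi_3+\eta_1\eta_2\eta_3),\qquad
S_c=\{|\Phi-c|\le3\}\quad(c\in\R).
\]
Following Tao \cite{Ta01}, for $K\ge0$ on $\Gamma$ we let $\|K\|_{\cM}$ be the best constant in
\[
\int_\Gamma K f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)\le\|K\|_{\cM}\prod_{j=1}^3\|f_j\|_{L^2(\R^2)},
\qquad f_j\ge0.
\]
It is monotone and subadditive in $K$. The Cauchy-Schwarz inequality, applied to $Kf_j$ and the
product of the other two functions, gives
\begin{equation}\label{CS}
\|K\|_{\cM}\le [K]_j:=\sup_{\zeta_j}\Bigl(\int_{\Gamma(\zeta_j)}K^2\Bigr)^{1/2},\qquad j=1,2,3.
\end{equation}

We use the classical Loomis-Whitney inequality in the following form.

\begin{lem}\label{LW}
Let $a_1,a_2,a_3\in\R^2$ with $d:=\det(a_1-a_3,a_2-a_3)\neq0$, and let
$H=\{|\sum_j a_j\cdot\zeta_j-c|\le r\}\subset\Gamma$. Then $\|\chi_H\|_{\cM}\le2r|d|^{-1/2}$.
\end{lem}
\begin{proof}
Put $p_j=(a_1-a_3)\cdot\zeta_j$, $q_j=(a_2-a_3)\cdot\zeta_j$ and $F_j(p_j,q_j)=f_j(\zeta_j)$, so
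that $\|F_j\|_{L^2}=|d|^{1/2}\|f_j\|_{L^2}$. On $\Gamma$ we have $\sum_j a_j\cdot\zeta_j=p_1+q_2$.
By Cauchy-Schwarz in $(q_1,p_2)$ and then Young's inequality,
\begin{align*}
d^2\int_H f_1f_2f_3
&=\int_{|p_1+q_2-c|\le r}F_1(p_1,q_1)F_2(p_2,q_2)F_3(-p_1-p_2,-q_1-q_2)\\
&\le\|F_3\|_{L^2}\int_{|p_1+q_2-c|\le r}\|F_1(p_1,\cdot)\|_{L^2}\|F_2(\cdot,q_2)\|_{L^2}\,dp_1dq_2\\
&\le2r|d|^{3/2}\prod_j\|f_j\|_{L^2}.\qedhere
\end{align*}
\end{proof}

The next lemma is a version of the usual transfer principle; compare \cite{Ta01,COS23}.
For $g_j\ge0$ on $\R\times\R^2$ we set $\|g_j\|_b=\|\LR{\lambda}^bg_j(\lambda,\zeta)\|_{L^2}$ and
\[
I(K)=\int_\Gamma K\int_{\R^2}\prod_{j=1}^3g_j(\lambda_j,\zeta_j)\,d\lambda_1d\lambda_2,
\qquad\text{where }\ \lambda_1+\lambda_2+\lambda_3=-\Phi.
\]

\begin{lem}\label{transfer}
Let $b>1/2$ and $\{j,k,l\}=\{1,2,3\}$. Then
\begin{align}
I(K)&\lesssim\sup_c\|K\chi_{S_c}\|_{\cM}\,\|g_1\|_b\|g_2\|_b\|g_3\|_b,\label{T1}\\
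I(K)&\lesssim\sup_c\,[K\chi_{S_c}]_j\,\|g_j\|_0\|g_k\|_b\|g_l\|_b.\label{T2}
\end{align}
\end{lem}
\begin{proof}
For $n\in\Z$ let $f_{i,n}(\zeta)=\|g_i(\cdot,\zeta)\|_{L^2(n,n+1)}$. Then
$\sum_n\|f_{i,n}\|_{L^2}^2=\|g_i\|_0^2$ and, since $b>1/2$,
$\sum_n\|f_{i,n}\|_{L^2}\lesssim\|g_i\|_b$. Restricting each $\lambda_i$ to $[n_i,n_i+1)$ and using
Cauchy-Schwarz in $\lambda_2$ and in $\lambda_1$, we get
\[
I(K)\le\sum_{n_1,n_2,n_3}\int_{S_{-n_1-n_2-n_3}}Kf_{1,n_1}f_{2,n_2}f_{3,n_3}.
\]
This proves \eqref{T1}. For \eqref{T2}, say with $j=3$, we bound the general term by
\[
\sup_c\,[K\chi_{S_c}]_3\,\|f_{3,n_3}\|_{L^2}
\Bigl(\int_{S_{-n_1-n_2-n_3}}f_{1,n_1}^2f_{2,n_2}^2\Bigr)^{1/2}.
\]
No point lies in more than seven of the sets $S_n$, $n\in\Z$. Hence we can sum over $n_3$ by
Cauchy-Schwarz, and afterwards over $n_1$ and $n_2$.
\end{proof}

Finally, we need two standard facts on polynomials. Let $\Psi:\R^2\to\R^2$ have polynomial
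components of degrees at most $3$ and $4$. By B\'ezout's theorem, every point has at most $12$
preimages at which $\det\Psi'\neq0$. The area formula therefore gives
\begin{equation}\label{area}
\int_{\R^2}h(\Psi)\,|\det\Psi'|\le12\int_{\R^2}h\qquad\text{for measurable }h\ge0.
\end{equation}
Secondly, for a polynomial $P$ of degree at most $5$ and a box $\cQ\subset\R^4$,
\begin{equation}\label{mean}
\sup_{\cQ}|P|\lesssim\frac1{|\cQ|}\int_{\cQ}|P|.
\end{equation}
Indeed, an affine map reduces this to the unit cube, where it is the equivalence of two norms on a
space of finite dimension.

\section{Proof of the key estimate}\label{sec3}
Theorem \ref{mth} rests on the following estimate, which is Theorem 3.1 of \cite{Ki21}.

\begin{thm}\label{key}
Let $s>-1/4$. If $\e>0$ is small enough and $b=1/2+\e$, then
\begin{equation}\label{bil}
\|(\partial_x+\partial_y)(u_1u_2)\|_{X^{s,b-1+\e}}\lesssim\|u_1\|_{X^{s,b}}\|u_2\|_{X^{s,b}}.
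\end{equation}
\end{thm}

Put $b'=1-b-\e=1/2-2\e$. We test against $u_3\in X^{-s,b'}$ and let $g_j(\lambda,\zeta)$ be
$|\widehat u_j(\lambda+\varphi(\zeta),\zeta)|$, multiplied by $\LR\zeta^s$ for $j=1,2$ and by
$\LR\zeta^{-s}$ for $j=3$. As $\varphi$ is odd, duality and Plancherel's theorem reduce \eqref{bil}
to
\begin{equation}\label{dual}
I(K_s)\lesssim\|g_1\|_b\|g_2\|_b\|g_3\|_{b'},\qquad
K_s=\frac{|\xi_3+\eta_3|\LR{\zeta_3}^s}{\LR{\zeta_1}^s\LR{\zeta_2}^s}.
\end{equation}

Except in the final summation, we assume that $g_j$ is supported where
$N_j\le\LR\zeta<2N_j$, with $N_j$ dyadic. Then only the set
\[
\Omega=\{N_j\le\LR{\zeta_j}<2N_j\text{ for }j=1,2,3\}\subset\Gamma
\]
contributes to $I(K)$. We use the notation
\[
N=\max_jN_j,\qquad M=\min_jN_j,\qquad m=|\bxi+\bet|.
\]
We may suppose that $\Omega\neq\emptyset$. The two largest $N_j$ are then comparable, so
$N_1N_2N_3\sim N^2M$. Theorem \ref{key} will follow from two dyadic bounds. The first is a crude
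form of the well-known bilinear $L^2$ estimate, cf.\ \cite{GH14,MP15}.

\begin{lem}\label{crude}
If $b>1/2$ and $\{j,k,l\}=\{1,2,3\}$, then
$I(1)\lesssim N^{-1}N_k^2\,\|g_j\|_0\|g_k\|_b\|g_l\|_b$.
\end{lem}
\begin{proof}
By \eqref{T2} it is enough to show $[\chi_{\Omega\cap S_c}]_j\lesssim N^{-1}N_k^2$.
If $N\le2^6N_k$, this follows from $[\chi_\Omega]_j\lesssim N_k$. Otherwise $|\zeta_j|\ge N/2$ on
$\Omega$. Fix $\zeta_j$, say with $|\xi_j|\ge N/4$. On $\Gamma(\zeta_j)$ we have
$|\partial_{\xi_k}\Phi|=3|\xi_j||\xi_j+2\xi_k|\gtrsim N^2$ for $|\xi_k|\le2N_k$. Since
$|\eta_k|\le2N_k$, the section of $\Omega\cap S_c$ has area $\lesssim N^{-2}N_k$.
\end{proof}

The second bound is the main one.

\begin{prop}\label{main}
If $b>1/2$ and $0<\theta<1/4$, then
\begin{equation}\label{mainest}
I(m^{1/2})\lesssim N^{-1/2}M^{-\theta}\,\|g_1\|_b\|g_2\|_b\|g_3\|_b.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{key}, assuming Proposition \ref{main}]
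Choose $\theta\in(0,1/4)$ with $s+\theta>0$, and let $0<\e\le1/8$ satisfy $49\e\le s+\theta$.
By symmetry we may take $N_1\le N_2$. Then $N_2\sim N$ and $M\sim N_1N_3/N$, and on $\Omega$
\[
K_s\lesssim (N_3/N)^sN_1^{-s}\min(N_3,m).
\]
We bound the minimum by $N_3^{1/2}m^{1/2}$ and apply Proposition \ref{main}, or we bound it by $N_3$
and apply Lemma \ref{crude} with $j=3$, $k=1$. The results are
\begin{align}
I(K_s)&\lesssim(N_3/N)^{s+\frac12-\theta}N_1^{-s-\theta}\,\|g_1\|_b\|g_2\|_b\|g_3\|_b,\label{good}\\
I(K_s)&\lesssim(N_3/N)^{s+1}N_1^{2-s}\,\|g_1\|_b\|g_2\|_b\|g_3\|_0.\label{bad}
\end{align}
Both exponents of $N_3/N$ are positive, so these factors can be dropped. Split $g_3=g_3'+g_3''$,
where $g_3'$ is the part with $\LR\lambda\le N_1^{16}$. Since $b-b'=3\e$ and $b'\ge1/4$,
\[
\|g_3'\|_b\le N_1^{48\e}\|g_3\|_{b'},\qquad\|g_3''\|_0\le N_1^{-4}\|g_3\|_{b'}.
\]
Using \eqref{good} for $g_3'$ and \eqref{bad} for $g_3''$, we obtain
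\begin{equation}\label{dyadic}
I(K_s)\lesssim N_1^{-\e}\|g_1\|_b\|g_2\|_b\|g_3\|_{b'}.
\end{equation}

For general $g_j$ we sum \eqref{dyadic} over the dyadic pieces. Fix $N_1$. There are $O(\log 2N_1)$
contributing pairs $(N_2,N_3)$ with $N_1\le N_2\le8N_1$. The pairs with $N_2>8N_1$ satisfy
$N_3\sim N_2$ and are summed by Cauchy-Schwarz. Since $\sum_{N_1}N_1^{-\e}\log2N_1<\infty$,
\eqref{dual} follows.
\end{proof}

It remains to prove Proposition \ref{main}. On $\Omega$ we have $m\lesssim N$, so for $M\le2$ it
follows from Lemma \ref{crude} with $N_k=M$. Let $M\ge4$ from now on. Exchanging $\bxi$ and $\bet$
preserves $\Phi$, $m$ and $\Omega$. Hence it suffices to estimate the contributions of two sets:

\smallskip
Case 1: $\Omega_1=\Omega\cap\{|\bet|<M/4\}$,

Case 2: $\Omega_2=\Omega\cap\{M/4\le|\bet|\le|\bxi|\}$.

\subsection{Case 1: high modulation}
Here the interaction resembles that of the KdV equation. On $\Omega_1$ we have
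$\xi_j^2\ge N_j^2-1-M^2/16\ge N_j^2/4$, and thus
\[
|\Phi|\ge3\Bigl(\frac{N_1N_2N_3}8-\frac{M^3}{64}\Bigr)\gtrsim N^2M.
\]
So $|\lambda_j|\gtrsim N^2M$ for at least one $j$. Splitting the integral into three parts, we may
assume that this holds on the support of one $g_j$. Then
$\|g_j\|_0\lesssim N^{-1}M^{-1/2}\|g_j\|_b$.

Let $k\ne j$ and fix $\zeta_j$ and $\eta_k$. Then $\Phi$ is a quadratic polynomial in $\xi_k$ with
leading coefficient $-3\xi_j$. The condition $|\Phi-c|\le3$ therefore confines $\xi_k$ to a set of
measure $\lesssim|\xi_j|^{-1/2}\lesssim M^{-1/2}$. As $|\eta_k|\le M$, we get
$[\chi_{\Omega_1\cap S_c}]_j\lesssim M^{1/4}$. Now \eqref{T2} gives
\[
I(m^{1/2}\chi_{\Omega_1})\lesssim N^{\frac12}\cdot M^{\frac14}\cdot N^{-1}M^{-\frac12}\prod_i\|g_i\|_b
=N^{-\frac12}M^{-\frac14}\prod_i\|g_i\|_b,
\]
which is the required bound.

\subsection{Case 2: all other interactions}
With $V_j=\nabla\varphi(\zeta_j)=3(\xi_j^2,\eta_j^2)$, the transversality determinant is
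\begin{equation}\label{defD}
\begin{split}
D&=\det(V_1-V_3,V_2-V_3)\\
&=9\bigl[(\xi_1^2-\xi_3^2)(\eta_2^2-\eta_3^2)-(\xi_2^2-\xi_3^2)(\eta_1^2-\eta_3^2)\bigr].
\end{split}
\end{equation}
Let $J_j$ be the Jacobian determinant of the map $\zeta_{j+1}\mapsto(\Phi,D)$ on the plane
$\Gamma(\zeta_j)$, with indices taken modulo $3$. It is a polynomial of degree $5$ on $\Gamma$.
Both $\Phi$ and $D$ are invariant under the shift
$\sigma(\zeta_1,\zeta_2,\zeta_3)=(\zeta_2,\zeta_3,\zeta_1)$, so $J_j=J_3\circ\sigma^j$.
By \eqref{area}, for every $\zeta_j$ and every $h\ge0$,
\begin{equation}\label{area2}
\int_{\Gamma(\zeta_j)}h(\Phi,D)\,|J_j|\le12\int_{\R^2}h.
\end{equation}

\begin{lem}\label{jacobian}
Inequality \eqref{jac} holds at every point of $\Gamma$.
\end{lem}
\begin{proof}
Let $\omega=e^{2\pi i/3}$. We parametrize $\Gamma$ by $(z,w)\in\C^2$ through
\[
\xi_j=\re(\omega^jz),\qquad\eta_j=\re(\omega^jw).
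\]
Then $|\bxi|$, $|\bet|$, $|\bxi+\bet|$ equal $\sqrt{3/2}$ times $|z|$, $|w|$, $|z+w|$, and $\sigma$
becomes $(z,w)\mapsto(\omega z,\omega w)$. From $4\xi_j^3=\re z^3+3|z|^2\xi_j$,
$2\xi_j^2=|z|^2+\re(\omega^{2j}z^2)$ and the same formulas for $\eta_j$, we find
\[
\Phi=\tfrac34\re(z^3+w^3),\qquad D=\tfrac{27\sqrt3}8\im(\bar z^2w^2).
\]
On $\Gamma(\zeta_3)$ the real parts of $z$ and $w$ are fixed, and
$(\partial_{\xi_1},\partial_{\eta_1})=-\frac2{\sqrt3}(\partial_{\im z},\partial_{\im w})$. Hence
\begin{align*}
J_3&=\tfrac{27\sqrt3}8\det
\begin{pmatrix}-3\im z^2&-3\im w^2\\-2\re(\bar w^2z)&2\re(\bar z^2w)\end{pmatrix}\\
&=\kappa\bigl[2\im(z^2)\re(\bar z^2w)+2\im(w^2)\re(\bar w^2z)\bigr],
\qquad\kappa=-\tfrac{81\sqrt3}8.
\end{align*}
Since $2\im\alpha\,\re\beta=\im(\alpha\beta+\alpha\bar\beta)$, this equals $\kappa\im(P+Q)$, where
\[
P=|z|^4w+|w|^4z,\qquad Q=z^4\bar w+w^4\bar z.
\]
The shift $\sigma$ multiplies $P$ by $\omega$ and leaves $Q$ unchanged. Therefore
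$J_j=\kappa\im(\omega^jP+Q)$, and we arrive at the identity
\begin{equation}\label{identity}
J_1^2+J_2^2+J_3^2=\kappa^2\bigl(\tfrac32|P|^2+3(\im Q)^2\bigr).
\end{equation}
To bound $|P|$ from below, put $W=|z|^2z+|w|^2w$. Expanding both sides shows that
$|P|^2=|z|^2|w|^2|W|^2$ and that
\[
2\re\bigl(W\,\overline{(z+w)}\bigr)=(|z|^2+|w|^2)|z+w|^2+(|z|^2-|w|^2)^2.
\]
Thus $2|P|\ge|z||w|(|z|^2+|w|^2)|z+w|$, and \eqref{identity} gives \eqref{jac}.
\end{proof}

By this lemma we can replace the weight $m^{1/2}$ by the weights $|J_j|^{1/2}$, for which
\eqref{area2} does all the counting.

\begin{prop}\label{weighted}
Let $2\le B\le A$, $c\in\R$ and $E=S_c\cap\{|\bxi|\le A,\ |\bet|\le B\}$. Then
\[
\bigl\||J_j|^{1/2}\chi_E\bigr\|_{\cM}^2\lesssim A^2B^{1/2}\log B,\qquad j=1,2,3.
\]
\end{prop}
\begin{proof}
By cyclic symmetry we may take $j=3$. For $\mu,\nu\in\Z^2$ define tiles and cells by
\begin{align*}
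\cT_\mu&=A^{-1/2}[\mu_1,\mu_1+1)\times B^{-1/2}[\mu_2,\mu_2+1)\subset\R^2,\\
\cQ_{\mu\nu}&=\{\zeta_3\in\cT_\mu,\ \zeta_1\in\cT_\nu\}\subset\Gamma.
\end{align*}
A tile has measure $(AB)^{-1/2}$ and a cell has measure $(AB)^{-1}$. On $\cQ_{\mu\nu}$ we have
$\zeta_2\in\cT^*_{\mu+\nu}:=-(\cT_\mu+\cT_\nu)$. This set depends only on $\mu+\nu$, and no point
lies in more than four of the sets $\cT^*_\rho$, $\rho\in\Z^2$.

On a cell which meets $E$, we have $|\bxi|\lesssim A$ and $|\bet|\lesssim B$, while $\bxi$ varies by
$O(A^{-1/2})$ and $\bet$ by $O(B^{-1/2})$. This has three consequences on such a cell.
\begin{itemize}
\item[(i)] $|\Phi-c|\lesssim A^{3/2}$.
\item[(ii)] $\Phi$ differs by $O(1)$ from its first order Taylor polynomial at any point of the
cell, because the Hessian of $\varphi$ is $\operatorname{diag}(6\xi,6\eta)$.
\item[(iii)] $|D|\lesssim A^2B^2$, and $D$ varies by $O(A^{1/2}B^2+A^2B^{1/2})=O(A^2B^{1/2})$,
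because \eqref{defD} is homogeneous of degree two in each of $\bxi$ and $\bet$.
\end{itemize}
Fix $D_0\sim A^2B^{1/2}$ so that the variation in (iii) is at most $D_0/2$. We split $E$ into
$E_0=E\cap\{|D|\le D_0\}$ and $E_1=E\cap\{|D|>D_0\}$. For $E_0$, \eqref{CS} and \eqref{area2} give
at once
\[
\bigl\||J_3|^{1/2}\chi_{E_0}\bigr\|_{\cM}^2\le\sup_{\zeta_3}\int_{\Gamma(\zeta_3)}|J_3|\chi_{E_0}
\lesssim D_0\sim A^2B^{1/2}.
\]

In the rest of the proof, $(\mu,\nu)$ runs over the pairs for which $\cQ_{\mu\nu}$ meets $E_1$.
Pick a point $p$ in the intersection. By (iii), $|D|\sim|D(p)|$ and $|D|\ge D_0/2$ on the whole
cell. By (ii), $E_1\cap\cQ_{\mu\nu}$ lies in a slab $\{|\sum_jV_j(p)\cdot\zeta_j-c'|\lesssim1\}$.
Lemma \ref{LW} thus yields
\[
\int_{E_1\cap\cQ_{\mu\nu}}|J_3|^{1/2}f_1f_2f_3\lesssim\alpha_{\mu\nu}^{1/2}\,
\|f_1\|_{L^2(\cT_\nu)}\|f_2\|_{L^2(\cT^*_{\mu+\nu})}\|f_3\|_{L^2(\cT_\mu)},
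\]
where, by \eqref{mean},
\[
\alpha_{\mu\nu}:=\frac{\sup_{\cQ_{\mu\nu}}|J_3|}{|D(p)|}
\lesssim AB\int_{\cQ_{\mu\nu}}\frac{|J_3|}{|D|}.
\]
We sum over the cells by Cauchy-Schwarz:
\begin{align*}
\int_{E_1}|J_3|^{1/2}f_1f_2f_3
&\lesssim\Bigl(\sum_{\mu,\nu}\alpha_{\mu\nu}\|f_3\|_{L^2(\cT_\mu)}^2\Bigr)^{\frac12}
\Bigl(\sum_{\mu,\nu}\|f_1\|_{L^2(\cT_\nu)}^2\|f_2\|_{L^2(\cT^*_{\mu+\nu})}^2\Bigr)^{\frac12}\\
&\lesssim\Bigl(\sup_\mu\sum_\nu\alpha_{\mu\nu}\Bigr)^{\frac12}\prod_j\|f_j\|_{L^2}.
\end{align*}
The cells are disjoint, and by (i) and (iii) the values of $(\Phi,D)$ on all of them lie in
\[
G=\{(r,q)\in\R^2 \mid |r-c|\le CA^{3/2},\ D_0/2\le|q|\le CA^2B^2\}.
\]
Applying \eqref{area2} with $h(r,q)=\chi_G(r,q)/|q|$ for each $\zeta_3\in\cT_\mu$, we conclude that
\[
\sum_\nu\alpha_{\mu\nu}\lesssim AB\,|\cT_\mu|\int_G\frac{dr\,dq}{|q|}
\lesssim(AB)^{1/2}A^{3/2}\log B=A^2B^{1/2}\log B.\qedhere
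\]
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{main}]
On $\Omega_2$ we have $N\lesssim|\bxi|<4N$. Hence $\Omega_2$ is the union of the sets
$\Omega_{2,B}=\Omega_2\cap\{B/2\le|\bet|<B\}$, where $B$ is dyadic and $2\le M/2\le B\le4N$.
Lemma \ref{jacobian} gives
\[
m^{1/2}\lesssim(N^3B)^{-1/2}\sum_{j=1}^3|J_j|^{1/2}\qquad\text{on }\Omega_{2,B}.
\]
By Proposition \ref{weighted} with $A=4N$ we obtain, uniformly in $c$,
\[
\|m^{1/2}\chi_{\Omega_2\cap S_c}\|_{\cM}
\lesssim\sum_{B\ge M/2}N^{-\frac12}B^{-\frac14}(\log B)^{\frac12}\lesssim N^{-\frac12}M^{-\theta}.
\]
In view of \eqref{T1}, the contribution of $\Omega_2$ obeys \eqref{mainest}. Together with Case 1,
this proves Proposition \ref{main}, and with it Theorem \ref{key}.
\end{proof}

\begin{rem}
For non-parallel interactions, the summation in \cite{Ki21} relies on an almost one-to-one
correspondence between tiles for $\zeta_1$ and tiles for $\zeta_2$. For square tiles it breaks down
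where the curves $\Phi=0$ and $D=0$ are tangent in $\Gamma(\zeta_1)$ or in $\Gamma(\zeta_2)$, that
is, at zeros of $J_1$ or $J_2$. This is the reason for the exceptional directions and the appendix
of that paper. The summation above needs a bound for only one frozen frequency, and Lemma
\ref{jacobian} says that one of the three choices always works.
\end{rem}

\section{Proof of well-posedness}\label{sec4}
The passage from Theorem \ref{key} to well-posedness is standard, and we include it for
completeness. Let $U(t)=e^{-t(\partial_x^3+\partial_y^3)}$, $0<\e\le1/8$, $b=1/2+\e$ and $0<T\le1$.
We use the embedding $X^{s,b}_T\subset C([-T,T];H^s)$ and the linear estimates
\begin{equation}\label{linear}
\|U(t)v_0\|_{X^{s,b}_T}\lesssim\|v_0\|_{H^s},\qquad
\Bigl\|\int_0^tU(t-t')F(t')\,dt'\Bigr\|_{X^{s,b}_T}\lesssim T^{\e}\|F\|_{X^{s,b-1+\e}},
\end{equation}
which hold for every $s$ and every real dispersion relation; see \cite[Section 2, in particular
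Lemma 2.1]{GTV97}.

\begin{proof}[Proof of Theorem \ref{mth}]
Take $\e$ as in Theorem \ref{key}. By \eqref{bil}, the map
$(u_1,u_2)\mapsto(\partial_x+\partial_y)(u_1u_2)$ extends continuously from Schwartz functions to
$X^{s,b}\times X^{s,b}$. The extension commutes with smooth time cutoffs, so it is local in time.
Solving \eqref{ZK'} means solving $v=U(t)v_0+\mathcal B(v,v)$, where
\[
\mathcal B(u_1,u_2)=4^{-\frac13}\int_0^tU(t-t')(\partial_x+\partial_y)(u_1u_2)(t')\,dt'.
\]
By \eqref{bil} and \eqref{linear}, there is $C$ such that
\[
\|U(t)v_0\|_{X^{s,b}_T}\le C\|v_0\|_{H^s},\qquad
\|\mathcal B(u_1,u_2)\|_{X^{s,b}_T}\le CT^\e\|u_1\|_{X^{s,b}_T}\|u_2\|_{X^{s,b}_T}.
\]
If $8C^2RT^\e\le1$, the map $v\mapsto U(t)v_0+\mathcal B(v,v)$ sends the ball of radius $2CR$ in
$X^{s,b}_T$ to itself and has Lipschitz constant at most $1/2$ there. Its fixed point solves
\eqref{ZK'}, is real valued if $v_0$ is, and depends on $v_0$ with Lipschitz constant at most $2C$.

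Two solutions $v,\tilde v\in X^{s,b}_T$ with the same data satisfy
$v-\tilde v=\mathcal B(v+\tilde v,v-\tilde v)$. They therefore agree on $[-T',T']$ as soon as
$C(T')^\e\|v+\tilde v\|_{X^{s,b}_T}<1$. Translating in time and repeating the argument gives
$v=\tilde v$ on $[-T,T]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
From \eqref{dual} with $s=0$ and $\LR{\zeta_3}^3\lesssim\LR{\zeta_1}^3+\LR{\zeta_2}^3$ we get
\[
\|\mathcal B(v,v)\|_{X^{3,b}_T}\lesssim T^\e\|v\|_{X^{0,b}_T}\|v\|_{X^{3,b}_T}.
\]
So for $v_0\in H^3$ the Picard iterates stay bounded in $X^{3,b}_T$, with $T$ depending only on an
upper bound for $\|v_0\|_{L^2}$. The solution then lies in $C([-T,T];H^3)$, and integration by parts
shows that its $L^2$ norm is constant. By density and continuous dependence, the same is true for
all real valued $v_0\in L^2$. Theorem \ref{mth} can thus be iterated with a fixed time step.
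\end{proof}

\end{document}
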